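\documentclass[twoside]{amsart}

\usepackage{amssymb}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Integer}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{RVteo}{Riemann vanishing theorem}
\newtheorem*{FTteo}{First Thomae theorem}
\newtheorem*{Pteo}{Product theorem}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\title[A short proof of the general Thomae formula]
{A short proof of the general \\ derivative Thomae formula}
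\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernatska's general Thomae formula expresses through branch points and periods
the lowest non-vanishing derivatives at zero of a hyperelliptic theta function with a
half-period characteristic of any multiplicity. The formula is derived here directly from
the Riemann vanishing theorem and the first Thomae formula. The derivatives are the
coefficients of one symmetric polynomial, which turns out to be a product of linear factors.
The general Thomae formula is the Lagrange interpolation formula for this product.

The product also gives the tensor of derivatives in closed form, and confirms
the structure conjectured for it by Bernatska.
\end{abstract}

\maketitle

\section{Introduction}
Thomae formulas connect the theta function of a curve with the algebraic equation of the curve.
For hyperelliptic curves Thomae \cite{Tho} found the theta constants with non-singular even
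characteristics, and the gradients at zero of theta functions with non-singular odd
characteristics. These are the characteristics of multiplicities $0$ and $1$.
The first formula was later carried over to cyclic covers of the line \cite{BR,Nak1997},
and an elementary approach to it through theta quotients was given in \cite{EF}.
A proof of the second formula by theta quotients can be found in \cite{Eil,EKZ}.

The formula for arbitrary multiplicity $m$ is due to Bernatska \cite{Ber}, and it was applied
to theta relations in \cite{Ber2}. The proof in \cite{Ber}, the only one known to us,
starts from Baker's expression of a theta quotient as a $g\times g$ determinant
\cite[\S\,209]{Bak1897}, with the normalizing constant computed in \cite{Bak1898}.
This expression is combined with another normalized theta quotient, and is differentiated
$m$ times by means of the Jacobian matrix of the inverse Abel map. Then one finds which of
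the differentiated determinants survive at branch points, and applies the first Thomae formula.

Of these ingredients the present proof keeps only the first Thomae formula.
We collect the $m$-th derivatives into a symmetric polynomial in $m$ variables.
The Riemann vanishing theorem supplies as many zeros of this polynomial as its degree allows,
so a single constant remains unknown. The constant is read off from the leading term of one
theta quotient, whose normalization is never needed.
The devices used are classical, and their sources are indicated in Section~5.

Section~2 fixes notation, states the two classical theorems on which we rely, and proves two
short lemmas. The general Thomae formula (Theorem~\ref{T:main}) is proved in Section~3.
Section~4 gives the tensor of derivatives explicitly, with examples, and
Section~5 relates the argument to earlier work.

\section{Preliminaries}
\subsection{Hyperelliptic curve}
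Normalizations are those of \cite{Ber}. Let $\Cv$ be the curve of genus $g\geqslant 1$ given by
\begin{gather*}
 y^2=\phi(x)=\prod_{j=1}^{2g+1}(x-e_j)
\end{gather*}
with distinct complex $e_j$. We write $e_j$ also for the branch point $(e_j,0)$, and put
$e_{2g+2}=\infty$. The indices $1,\dots,2g+1$ are called \emph{finite}.
Fix a canonical homology basis $\{\mathfrak{a}_n,\mathfrak{b}_n\}$, and let
\begin{gather*}
 \rmd u_{2j-1}=\frac{x^{g-j}\rmd x}{-2y},\qquad
 \omega_{jn}=\int_{\mathfrak{a}_n}\rmd u_{2j-1},\qquad j,n=1,\dots,g.
\end{gather*}
The normalized differentials $\rmd v=\omega^{-1}\rmd u$ have periods $(1_g,\tau)$.
The Abel map $\A(P)=\int_\infty^P\rmd v$ is extended to divisors by additivity,
and $\equiv$ means equality modulo periods. If $P=(x,y)$ and $\bar P=(x,-y)$, then
$\A(P)+\A(\bar P)\equiv 0$. In particular, each $\A(e_j)$ is a half-period.

Introduce the vectors
\begin{gather*}
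 X(x)=\omega^{-1}(x^{g-1},\dots,x,1)^t,\qquad X(\infty)=\omega^{-1}(1,0,\dots,0)^t,
\end{gather*}
so that $\rmd v=X(x)\,\rmd x/(-2y)$. At any point of $\Cv$ over $x\in\Complex\cup\{\infty\}$
the derivative of $\A$ with respect to a local parameter is a non-zero multiple of $X(x)$.
The vectors $X(x)$, $x\in\Complex$, span $\Complex^g$.

\subsection{Theta functions}
A half-period $h=\varepsilon/2+\tau\varepsilon'/2$, where
$\varepsilon,\varepsilon'\in\Integer^g$, has characteristic $[\varepsilon]$, and defines the function
\begin{gather*}
 \theta[\varepsilon](v)=\sum_{n\in\Integer^g+\varepsilon'/2}
 \exp\big(\rmi\pi n^t\tau n+2\rmi\pi n^t(v+\varepsilon/2)\big).
\end{gather*}
It differs from $\theta(v+h)$, where $\theta=\theta[0]$, by a nowhere vanishing factor.
Reduction of $[\varepsilon]$ modulo $2$ affects only its sign.
Translation by $h$ turns $\theta[\alpha]$ into $\theta[\alpha+\varepsilon]$, multiplied by a
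fourth root of unity and by an exponential independent of $[\alpha]$. Hence
\begin{gather}\label{Shift}
 \frac{\theta[\alpha](v+h)^4}{\theta[\beta](v+h)^4}
 =\frac{\theta[\alpha+\varepsilon](v)^4}{\theta[\beta+\varepsilon](v)^4}.
\end{gather}
In particular, $\theta[\alpha]^4/\theta[\beta]^4$ is invariant under periods.

Let $K$ be the vector of Riemann constants with base point $\infty$. It is a half-period
\cite[\S\,VII.1]{FK}. For the following theorem see \cite[Ch.\,II, \S\,3]{Mum}.

\begin{RVteo}\
\begin{enumerate}
\item[(R1)] $\theta(\A(\D)+K)=0$ for every effective divisor $\D$ of degree $g-1$.
\item[(R2)] For $w\in\Complex^g$ the multivalued function $P\mapsto\theta(\A(P)+w)$ either
vanishes identically or has exactly $g$ zeros on $\Cv$, counted with multiplicity.
\end{enumerate}
\end{RVteo}

\subsection{Characteristics and partitions}
For $\Sc\subset\{1,\dots,2g+2\}$ let $\A(\Sc)=\sum_{i\in\Sc}\A(e_i)$, and let $[\Sc]$ be the
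characteristic of $\A(\Sc)+K$. Then (R1) says that
\begin{gather}\label{Vanish}
 \theta[\Sc](v)=0\quad\text{if}\quad v+\A(\Sc)\equiv\A(\D),\quad \D\geqslant 0,\quad\deg\D=g-1.
\end{gather}
Every half-period characteristic has the form $[\I]=[\J]$ for a partition
$\I\cup\J=\{1,\dots,2g+2\}$ with $|\I|=g+1-2m$ and $|\J|=g+1+2m$, see \cite[p.\,13]{Fay}.
The integer $m\geqslant 0$ is its \emph{multiplicity}. We put
\begin{gather}\label{kDef}
 k=2m-1\quad\text{if } 2g+2\in\J,\qquad\quad k=2m\quad\text{if } 2g+2\in\I.
\end{gather}
In both cases $\I$ contains exactly $g-k$ finite indices.

The index $2g+2$ is always left out of the products
\begin{gather*}
 \phi_\Sc(x)=\prod_{i\in\Sc}(x-e_i),\qquad
 \Delta(\Sc)=\prod_{i,l\in\Sc,\ i>l}(e_i-e_l),
\end{gather*}
and out of the elementary symmetric polynomials $s_j(\Sc)$ in $\{e_i\mid i\in\Sc\}$.
We set $s_j=0$ for $j<0$. If $\Nc$ is a set of finite indices disjoint from $\Sc$, then
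\begin{gather}\label{DeltaUnion}
 \Delta(\Sc\cup\Nc)^2=\Delta(\Sc)^2\Delta(\Nc)^2\prod_{l\in\Nc}\phi_\Sc(e_l)^2.
\end{gather}

\subsection{Notation of derivative theta constants}
Given a characteristic $[\I]$ of multiplicity $m$, let $B_r(z_1,\dots,z_r)$ be the $r$-th
derivative of $\theta[\I](v)$ at $v=0$ along vectors $z_1,\dots,z_r\in\Complex^g$.
This is a symmetric $r$-linear form, and $\theta[\I](v)=\sum_{r}B_r(v,\dots,v)/r!$.
The derivatives of order $m$ are collected in the polynomial
\begin{multline*}
 T(x_1,\dots,x_m)=B_m\big(X(x_1),\dots,X(x_m)\big)\\
 =\sum_{j_1,\dots,j_m=1}^g x_1^{g-j_1}\cdots x_m^{g-j_m}\,
 \partial_{u_{2j_1-1}}\cdots\partial_{u_{2j_m-1}}\theta[\I](\omega^{-1}u)\big|_{u=0}.
\end{multline*}
It is symmetric, of degree at most $g-1$ in each variable.
Since $\partial_{v_n}=\sum_j\omega_{jn}\partial_{u_{2j-1}}$, the linear substitution
\begin{gather}\label{Subst}
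 x_1^{g-j_1}\cdots x_m^{g-j_m}\mapsto\omega_{j_1n_1}\cdots\omega_{j_mn_m}
\end{gather}
turns $T$ into $\partial_{v_{n_1}}\cdots\partial_{v_{n_m}}\theta[\I](v)|_{v=0}$.

\subsection{First Thomae formula}
\begin{FTteo}
If $\I_0\cup\J_0$ is a partition of $\{1,\dots,2g+2\}$ into two sets of $g+1$ indices, then
\begin{gather}\label{Thomae1}
 \theta[\I_0](0)^8=\bigg(\frac{\det\omega}{\pi^g}\bigg)^4\Delta(\I_0)^2\Delta(\J_0)^2.
\end{gather}
In particular, $\theta[\I_0](0)\neq 0$.
\end{FTteo}
See \cite{Tho} and \cite[Proposition 3.6]{Fay}. The statement is symmetric in $\I_0$ and $\J_0$,
so it does not matter which of them contains $2g+2$.

\subsection{Auxiliary lemmas}
\begin{lemma}\label{L:quot}
Let $\I$, $\Lc$, $\Mc$ be disjoint sets of indices with $|\I|=g+1-2m$ and
$|\Lc|=|\Mc|=m\geqslant 1$, the indices in $\Lc$ and $\Mc$ being finite.
There is a constant $\gamma\neq0$ such that, identically in $P_a=(x_a,y_a)\in\Cv$,
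\begin{gather}\label{Quot}
 \frac{\theta[\I\cup\Lc](w)^4}{\theta[\I\cup\Mc](w)^4}
 =\gamma\prod_{a=1}^m\frac{\phi_\Lc(x_a)^2}{\phi_\Mc(x_a)^2},\qquad w=\sum_{a=1}^m\A(P_a).
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{Thomae1}, $\theta[\I\cup\Lc\cup\Mc](0)\neq0$. So the numerator on the left is non-zero
at $w=\A(\Mc)$, and the denominator is non-zero at $w=\A(\Lc)$. By \eqref{Shift} the left hand
side is then a single-valued, non-zero meromorphic function on $\Cv^m$.

Fix generic $P_2,\dots,P_m$. By \eqref{Vanish}, $\theta[\I\cup\Lc](w)$ vanishes when $P_1$ is one of
\begin{gather*}
 e_i\quad(i\in\I\cup\Lc),\qquad \bar P_2,\dots,\bar P_m,
\end{gather*}
because two of the $g+1$ summands of $w+\A(\I\cup\Lc)$ then cancel.
These are $g$ distinct points, so by (R2) they are simple zeros and there are no others.
The same holds with $\Mc$ in place of $\Lc$. As a function of $P_1$ the left hand side
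therefore has divisor $4\sum_{l\in\Lc}e_l-4\sum_{l\in\Mc}e_l$, which is the divisor of
$\phi_\Lc^2/\phi_\Mc^2$. Thus its ratio to the product on the right does not depend on $P_1$.
By symmetry the ratio is constant.
\end{proof}

Throughout the paper
\begin{gather*}
 V(x_1,\dots,x_m)=\prod_{a\neq b}(x_a-x_b)=(-1)^{m(m-1)/2}\prod_{a<b}(x_a-x_b)^2 .
\end{gather*}

\begin{lemma}\label{L:interp}
Let $\K$ be a set of at least $2m-1$ finite indices, and $\K^{(p)}=\K\setminus\{p\}$. Then
\begin{gather}\label{Interp}
 V(x_1,\dots,x_m)=\sum_{\substack{p_1,\dots,p_m\in\K\\ \text{distinct}}}\ \prod_{a=1}^m
 \frac{\phi_{\K^{(p_a)}}(x_a)}{\prod_{\kappa\in\K\setminus\{p_1,\dots,p_m\}}(e_{p_a}-e_\kappa)}.
\end{gather}
\end{lemma}
\begin{proof}
The degree of $V$ in each variable is $2m-2<|\K|$. Lagrange interpolation in each variable gives
\begin{gather*}
 V(x_1,\dots,x_m)=\sum_{p_1,\dots,p_m\in\K}V(e_{p_1},\dots,e_{p_m})
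 \prod_{a=1}^m\frac{\phi_{\K^{(p_a)}}(x_a)}{\phi_{\K^{(p_a)}}(e_{p_a})}.
\end{gather*}
Terms with a repeated index vanish. In the other terms $V(e_{p_1},\dots,e_{p_m})$ cancels the
factors $e_{p_a}-e_{p_b}$ of the denominator.
\end{proof}

\section{Main Theorem}
\begin{teo}[General Thomae formula, {\cite[Theorem 1]{Ber}}]\label{T:main}
Let $m\geqslant1$, and let $\I\cup\J$ be a partition of $\{1,\dots,2g+2\}$ with $|\I|=g+1-2m$.
Let $\K\subset\J$ be any set of $k$ finite indices, where $k=2m-1$ or $2m$ according to
\eqref{kDef}. Then for all $n_1,\dots,n_m\in\{1,\dots,g\}$
\begin{multline}\label{ThomaeN}
 \partial_{v_{n_1}}\cdots\partial_{v_{n_m}}\theta[\I](v)\big|_{v=0}
 =\epsilon\bigg(\frac{\det\omega}{\pi^g}\bigg)^{1/2}\Delta(\I)^{1/4}\Delta(\J)^{1/4}\times\\
 \times\sum_{\substack{p_1,\dots,p_m\in\K\\ \text{distinct}}}\ \prod_{a=1}^m
 \frac{\sum_{j=1}^g(-1)^{j-1}s_{j-1}(\I\cup\K^{(p_a)})\,\omega_{jn_a}}
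 {\prod_{\kappa\in\K\setminus\{p_1,\dots,p_m\}}(e_{p_a}-e_\kappa)},
\end{multline}
where $\epsilon^8=1$, and $\epsilon$ depends neither on $n_1,\dots,n_m$ nor on $\K$.
In particular, the sum is the same for all $\K$.
\end{teo}

\begin{rem}
Rule \eqref{kDef} means that $\I\cup\K$ contains $g$ finite indices, which is how $\K$ is chosen
in the proof in \cite{Ber}. Singular characteristics are those with $m\geqslant2$.
The case $m=1$ is the second Thomae formula; it is not assumed, and is proved together with the rest.
\end{rem}

We obtain Theorem~\ref{T:main} from the following statement, in which $\K$ does not appear.

\begin{Pteo}
For a partition $\I\cup\J$ as in Theorem~\ref{T:main}, the function $\theta[\I]$ vanishes at $v=0$
to order exactly $m$, and
\begin{gather}\label{Product}
 T(x_1,\dots,x_m)=c\,V(x_1,\dots,x_m)\prod_{a=1}^m\phi_\I(x_a),\\
 \label{Const}
 c=\epsilon\bigg(\frac{\det\omega}{\pi^g}\bigg)^{1/2}\Delta(\I)^{1/4}\Delta(\J)^{1/4},
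 \qquad\epsilon^8=1.
\end{gather}
\end{Pteo}

\begin{proof}
\emph{Step 1. The zeros of $T$.}
Take any finite points $P_a=(x_a,y_a)$, $a=1,\dots,m-1$. The divisor
\begin{gather*}
 \D=\sum_{i\in\I}e_i+\sum_{a=1}^{m-1}(P_a+\bar P_a)
\end{gather*}
has degree $g-1$, and $\A(\D)\equiv\A(\I)$. Let its $g-1$ points move analytically with a
parameter $t$, with arbitrary initial velocities. The increment of $\A(\D)$ is
$v(t)=tz+O(t^2)$, where $z$ can be any vector of
\begin{gather*}
 W=\Span\big\{X(x_1),\dots,X(x_{m-1}),\ X(e_i)\ (i\in\I)\big\}.
\end{gather*}
By \eqref{Vanish}, $\theta[\I](v(t))=0$ for all small $t$.

Suppose that all forms of order less than $r$ vanish, which is no condition if $r=0$.
The coefficient of $t^r$ then gives $B_r(z,\dots,z)=0$ for $z\in W$. By polarization,
$B_r$ vanishes whenever all its arguments lie in $W$. If $r<m$, this gives
$B_r(X(x_1),\dots,X(x_r))=0$ for arbitrary $x_1,\dots,x_r$, and so $B_r=0$.
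By induction $B_0=\dots=B_{m-1}=0$, and the case $r=m$ gives
\begin{gather*}
 B_m\big(X(x_1),\dots,X(x_{m-1}),z\big)=0\qquad\text{for all } z\in W.
\end{gather*}

Thus $T$ vanishes at $x_m=x_a$ for $a<m$, and at $x_m=e_i$ for finite $i\in\I$.
If $2g+2\in\I$, then $z=X(\infty)$ shows that the coefficient of $x_m^{g-1}$ in $T$ vanishes too.
A symmetric polynomial divisible by $x_a-x_b$ is divisible by $(x_a-x_b)^2$. Therefore $T$ is
divisible by $V\prod_a\phi_\I(x_a)$. In each variable this product has degree $2m-2+g-k$, that is
$g-1$ if $2g+2\notin\I$, and $g-2$ if $2g+2\in\I$. In both cases the degree of $T$ is no greater.
This proves \eqref{Product} with some constant $c$.

\smallskip
\emph{Step 2. The constant.}
Choose two disjoint sets $\Lc=\{l_1,\dots,l_m\}$ and $\Mc$ of $m$ finite indices each in $\J$. Then
\begin{gather*}
 \I_0=\I\cup\Lc\cup\Mc,\qquad\J_0=\J\setminus(\Lc\cup\Mc)
\end{gather*}
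have $g+1$ indices each. In Lemma~\ref{L:quot} let $P_a$ be the point near $e_{l_a}$ at which the
local parameter $\int_{e_{l_a}}^{P}\rmd x/(-2y)$ takes the value $t$. Then
\begin{gather*}
 x_a=e_{l_a}+\phi'(e_{l_a})t^2+O(t^3),\qquad
 w\equiv\A(\Lc)+v,\quad v=t\sum_{l\in\Lc}X(e_l)+O(t^2).
\end{gather*}
By \eqref{Shift} the left hand side of \eqref{Quot} equals $\theta[\I](v)^4/\theta[\I_0](v)^4$.
Expand $B_m(v,\dots,v)/m!$ by multilinearity. Since $T$ is symmetric and vanishes when two of
its arguments coincide, Step~1 gives
\begin{gather*}
 \theta[\I](v)=t^m\,T(e_{l_1},\dots,e_{l_m})+O(t^{m+1})
 =c\,t^m\prod_{l\in\Lc}\phi_\Lc'(e_l)\phi_\I(e_l)+O(t^{m+1}).
\end{gather*}
On the right hand side of \eqref{Quot}, the factorization $\phi=\phi_\Lc\phi_\Mc\phi_\I\phi_{\J_0}$ gives
\begin{gather*}
 \frac{\phi_\Lc(x_a)}{\phi_\Mc(x_a)}
 =t^2\,\phi_\Lc'(e_{l_a})^2\phi_\I(e_{l_a})\phi_{\J_0}(e_{l_a})+O(t^3).
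\end{gather*}
Comparing the coefficients of $t^{4m}$ in \eqref{Quot}, we get
\begin{gather*}
 c^4=\gamma\,\theta[\I_0](0)^4\prod_{l\in\Lc}\frac{\phi_{\J_0}(e_l)^2}{\phi_\I(e_l)^2}.
\end{gather*}
Interchanging $\Lc$ and $\Mc$ replaces $\gamma$ by $1/\gamma$, and leaves $c$, $\I_0$, $\J_0$
unchanged. In the product of the two equalities $\gamma$ cancels:
\begin{gather*}
 c^8=\theta[\I_0](0)^8\prod_{l\in\Lc\cup\Mc}\frac{\phi_{\J_0}(e_l)^2}{\phi_\I(e_l)^2}
 =\theta[\I_0](0)^8\,\frac{\Delta(\I)^2\Delta(\J)^2}{\Delta(\I_0)^2\Delta(\J_0)^2}.
\end{gather*}
Here \eqref{DeltaUnion} is used with $\Nc=\Lc\cup\Mc$, for $\Sc=\J_0$ and for $\Sc=\I$.
Now \eqref{Thomae1} yields \eqref{Const}. In particular $c\neq0$, so the order of vanishing is
exactly $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Insert \eqref{Interp} into \eqref{Product}. The set $\I\cup\K^{(p)}$ contains $g-1$ finite
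indices, so
\begin{gather*}
 \phi_\I(x)\,\phi_{\K^{(p)}}(x)=\sum_{j=1}^g(-1)^{j-1}s_{j-1}(\I\cup\K^{(p)})\,x^{g-j}.
\end{gather*}
Substitution \eqref{Subst} now gives \eqref{ThomaeN}. The factor $\epsilon$ is the one in
\eqref{Const}, and so it does not depend on $n_1,\dots,n_m$ or $\K$.
\end{proof}

\section{Corollaries and applications}
In this section $c$ is the constant \eqref{Const}, and $s_j=s_j(\I)$.
We expand $V$ in monomials instead of interpolating it:
\begin{gather*}
 V(x_1,\dots,x_m)=\sum_d\nu_d\,x_1^{d_1}\cdots x_m^{d_m},\qquad
 0\leqslant d_a\leqslant 2m-2,\quad\sum_{a=1}^m d_a=m(m-1).
\end{gather*}
The integers $\nu_d$ do not depend on the curve or on the genus.

\subsection{Tensor of derivative theta constants}
\begin{cor}\label{C:tensor}
For every multiplicity $m\geqslant 1$
\begin{gather}\label{Tensor}
 \partial_{u_{2j_1-1}}\cdots\partial_{u_{2j_m-1}}\theta[\I](\omega^{-1}u)\big|_{u=0}
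 =c\,(-1)^{j_1+\dots+j_m-mk}\sum_d\nu_d\prod_{a=1}^m s_{j_a-k+d_a}.
\end{gather}
\end{cor}
\begin{proof}
The coefficient of $x^{g-j}$ in $x^n\phi_\I(x)$ is $(-1)^{j-k+n}s_{j-k+n}$.
Compare coefficients in \eqref{Product}, and note that $\sum_a d_a$ is even.
\end{proof}

So the tensor of $m$-th derivatives is a combination of the products
$\mathbf{s}_{d_1}\otimes\dots\otimes\mathbf{s}_{d_m}$ with $\sum_a d_a=m(m-1)$, built from the
$2m-1$ vectors $\mathbf{s}_n=\big((-1)^{j-k}s_{j-k+n}\big)_{j=1}^g$, $0\leqslant n\leqslant 2m-2$.
This is the structure predicted by Conjectures~1 and~2 of \cite{Ber}, where the signs are
suppressed in the notation $\mathbf{s}_n$.

\begin{exam}
For $m=1$ we have $V=1$, and \eqref{Tensor} is the second Thomae formula for either position of
the index $2g+2$. For $m=2$ we have $V=2x_1x_2-x_1^2-x_2^2$, which gives \cite[Corollary 2]{Ber}.
For $m=3$ the non-zero coefficients are, up to permutation of subscripts,
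\begin{gather*}
 \nu_{222}=6,\qquad\nu_{123}=-2,\qquad\nu_{033}=\nu_{114}=2,\qquad\nu_{024}=-1,
\end{gather*}
in agreement with \cite[Corollary 3]{Ber}.
\end{exam}

\subsection{Leading term of the theta function}
\begin{cor}\label{C:hankel}
Let $h_n(u)=\sum_{j=1}^g(-1)^{j-k+n}s_{j-k+n}\,u_{2j-1}$ for $0\leqslant n\leqslant 2m-2$. Then
\begin{gather*}
 \theta[\I](\omega^{-1}u)=(-1)^{m(m-1)/2}\,c\,\det\big(h_{a+b-2}(u)\big)_{a,b=1}^m+O(|u|^{m+1}).
\end{gather*}
\end{cor}
\begin{proof}
The term of degree $m$ is obtained from $T/m!$ by the substitution
$\prod_a x_a^{g-j_a}\mapsto\prod_a u_{2j_a-1}$, which sends $\prod_a x_a^{d_a}\phi_\I(x_a)$ to
$\prod_a h_{d_a}(u)$. It remains to use \eqref{Product} and the expansion
\begin{gather*}
 \prod_{a<b}(x_a-x_b)^2=\sum_{\sigma,\rho}\sgn(\sigma\rho)\prod_{a=1}^m x_a^{\sigma(a)+\rho(a)-2}
\end{gather*}
over pairs of permutations. For each of the $m!$ permutations $\sigma$, the sum over $\rho$
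gives the determinant.
\end{proof}

\begin{exam}
The forms $h_n$ are linearly independent, because the polynomials $x^n\phi_\I(x)$ are.
For $m=2$ the leading term is $c\,(h_1^2-h_0h_2)$. So the Hessian of $\theta[\I]$ at zero has
rank three, which is \cite[Theorem 3]{Ber}.
\end{exam}

\section{Conclusion and discussion}
The general Thomae formula is equivalent to the product formula \eqref{Product}, \eqref{Const}.
The set $\K$ is a choice of interpolation nodes, which explains why the result does not depend
on it. One argument covers all $m\geqslant1$ and both values of $k$. As in the statement of
\cite[Theorem 1]{Ber}, the eighth root of unity is left unspecified; its value is discussed in \cite{Ber2}.

Theorem~\ref{T:main} belongs to Bernatska, and so does the plan of comparing $\theta[\I]$ with a
non-singular even theta constant, which for $m=1$ is the method of Enolski presented in
\cite{Eil,EKZ}. Lemma~\ref{L:quot} is a variant, with $m$ points and an undetermined constant,
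of the classical theta quotient with $g$ points, and is proved by the same comparison of divisors
as in \cite[Sect.\,1]{EKZ}. Removing the constant of a theta quotient by evaluation at different
branch points is the standard device of the elementary approach to the first Thomae formula,
see \cite{EF}. Moving the points of a divisor of degree $g-1$, as in Step~1, is the elementary
part of the Riemann--Kempf description of tangent cones to the theta divisor \cite{Kem};
that description itself is not used. Lagrange interpolation occurs in \cite{Ber,EKZ} as well,
where it serves to invert the differential of the Abel map.

The determinantal shape of the leading term in Corollary~\ref{C:hankel} is also known.
Up to a constant factor it follows from \cite{Kem}. For the characteristic of $K$ it is the
Hankel determinant that normalizes the hyperelliptic sigma function, see
\cite[Sect.\,2.1]{BEL}, where the works of Klein and Baker are quoted, and
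\cite[Sect.\,3.4]{Nak2015}. What the present paper adds is the short derivation of
\eqref{ThomaeN}, constant included, through the factorization of $T$.

\end{document}
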